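\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\Zt}{\widehat{\Z}'(1)}

\begin{document}
\title{Local fundamental groups of graded singularities\\ in characteristic $p$}
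\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf 2020 Mathematics subject classification}: Primary 14B05 $\cdot$ Secondary 14F35, 14J17, 13A02\\
\noindent
{\bf Key words}: Local fundamental groups, Quasi-homogeneous singularities, Wild ramification, Euler operator, Abhyankar's lemma.

\begin{abstract}
Let $R$ be the completion of a normal graded domain of characteristic $p$. We prove that every normal cover of $R$ which is \'etale in codimension one is again graded, with degrees whose denominators are prime to $p$. This determines the whole local fundamental group of a quasi-homogeneous singularity, in every dimension and for every $p$. For graded surface singularities we deduce a positive answer to a question of Artin and an analogue of Mumford's smoothness criterion. We also show that an isolated wild quotient singularity is never quasi-homogeneous.
\end{abstract}

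\section{Introduction}
Mumford \cite{Mu} computed the local fundamental group of a normal complex surface singularity from a resolution, and proved that it is trivial only at a smooth point. Artin \cite{Ar} showed that both statements fail in characteristic $p$. For $p=5$, the rational double points
\[z^2+x^3+y^5=0\qquad\text{and}\qquad z^2+x^3+y^5+xy^4=0\]
have the same resolution graph, but their local fundamental groups are $1$ and $\Z/5\Z$. Artin asked whether a normal surface singularity with finite local fundamental group always has a finite cover by a smooth germ, and he verified this for the rational double points. The corresponding substitute for Mumford's criterion would say that the group is trivial exactly when there is a purely inseparable cover of this kind.

Cutkosky and Srinivasan \cite{Cu-Sr} computed the maximal prime-to-$p$ quotient of the local fundamental group of a surface singularity, and studied Artin's question for Brieskorn singularities. Esnault and Viehweg \cite{Es-Vi} gave a version of Mumford's theorem in terms of a fundamental group scheme. The whole group is harder to reach, because a cover can be wildly ramified along the exceptional curves. Ito and Schr\"oer \cite{It-Sc} excluded this for Hirzebruch--Jung singularities. The group is known to be finite of order prime to $p$ for strongly $F$-regular singularities, by Carvajal-Rojas, Schwede and Tucker \cite{CST}, and for klt threefold singularities with $p>5$, by Carvajal-Rojas and St\"abler \cite{Ca-St}. These hypotheses leave out most quasi-homogeneous singularities, for instance all cones over curves of positive genus.

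In this paper, we treat all normal quasi-homogeneous singularities, with no condition on the dimension, the weights or $p$. Over $\mathbb{C}$, the circle action lifts to a finite cover by path lifting. In characteristic $p$ we use instead the divided powers $\binom{\theta}{i}$ of the Euler operator $\theta$. They extend to the cover and split it into weight spaces indexed by $\Z_p$. The weights turn out to be rational, so their denominators are prime to $p$ (Theorem \ref{Main1}). From this we obtain the structure of the local fundamental group (Theorems \ref{Main2} and \ref{Main3}), and we settle both questions above for graded surfaces (Theorem \ref{Main4}). We do not settle them for surfaces without a grading.

Lorenzini and Schr\"oer \cite{Lo-Sc} obtained certain Brieskorn singularities as quotients of $k[\![x,y]\!]$ by actions of $\Z/p\Z$ which are ramified in codimension one. Corollary \ref{Wild} shows that such ramification cannot be avoided. In Section \ref{Sec:Group} we lift actions of algebraic groups to covers, and Sections \ref{Sec:Ex} and \ref{Sec:Table} contain examples.

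\section{Preliminaries}
Throughout, $k$ is a field of characteristic $p>0$. It is algebraically closed, except in Theorem \ref{Main1} and the definitions used there. We write $b'$ for the prime-to-$p$ part of a positive integer $b$, and put $\Zt:=\varprojlim_{p\nmid n}\mu_n(k)$.

\subsection{Graded singularities}
A \textit{graded singularity} is a finitely generated normal domain $A=\bigoplus_{n\ge0}A_n$ with $A_0=k$, such that the $n$ with $A_n\ne0$ generate $\Z$. Its completion at the vertex $0\in\Spec A$ is
\[R:=\prod_{n\ge0}A_n .\]
This is a complete local normal domain, with maximal ideal $\m$. Let $K$ be the field of quotients of homogeneous elements of equal degree. Then $\Frac A=K(t)$ with $t$ of degree $1$. The \textit{degree valuation} of $\Frac R$ is defined by $\nu(\sum a_n):=\min\{n\mid a_n\ne0\}$. Its residue field is $K$. A prime of $R$ is \textit{homogeneous} if it is generated by homogeneous elements of $A$.

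Let $B=\bigoplus_rB_r$ be a domain which is finite over $A$ and graded by $\frac1e\Z$, compatibly with $A$. By integrality, $B_r=0$ for $r<0$. The ring $B\otimes_AR=\prod_rB_r$ is a domain, and by excellence it is normal if $B$ is.

\subsection{Covers and fundamental groups}
A \textit{cover} of $R$ is a normal domain $S\supset R$, finite over $R$, with $\Frac S$ separable over $\Frac R$. It is a complete local ring.
\begin{Def}
A cover is \textit{admissible} if it is unramified at all non-homogeneous primes of height one, and tamely ramified at the homogeneous ones. Here tame means that the ramification indices are prime to $p$ and the residue extensions are separable.
\end{Def}

Let $\dim A\ge2$, and let $Z\subset\Spec A$ be a non-empty closed $\Gm$-stable subset of codimension at least $2$. We put $U:=\Spec A\setminus Z$ and denote by $\hU$ its inverse image in $\Spec R$. By normalization, connected finite \'etale covers of $\hU$ correspond to covers of $R$ which are \'etale over $\hU$. All of them are admissible. For $Z=\{0\}$, the group $\pi(A):=\pi_1(\hU)$ is the \textit{local fundamental group}.

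We use three standard facts from \cite{SGA1}. The fundamental group is invariant under finite, surjective, purely inseparable morphisms. The punctured spectrum of $k[\![x,y]\!]$ is simply connected. A finite surjective morphism of connected normal schemes induces a homomorphism of fundamental groups whose image has finite index.

\subsection{Graded surface singularities}
\label{Sub:Dem}
Let $\dim A=2$, and let $C$ be the smooth projective curve with function field $K$, of genus $g$. By Demazure \cite{De}, we have
\[A=\bigoplus_{n\ge0}H^0(C,\lfloor nD\rfloor)\,t^n,\qquad D=\sum_{i=1}^r\frac{a_i}{b_i}P_i,\]
where $\deg D>0$, the points $P_i$ are distinct, $b_i\ge1$ and $\gcd(a_i,b_i)=1$. Conversely, every $\Q$-divisor of positive degree defines a graded singularity in this way. Put $C^\circ:=C\setminus\{P_1,\dots,P_r\}$. The smooth surface $\Spec A\setminus\{0\}$ is the union of the open set $C^\circ\times\Gm$ and of $r$ curves. The valuations of these curves are
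\begin{equation}
\label{val}
v_i\Big(\sum_nf_nt^n\Big)=\min_n\big(b_i\ord_{P_i}(f_n)+a_in\big).
\end{equation}

Let $\Pi(g,D)$ be the discrete group with generators $x_j,y_j$ $(1\le j\le g)$, $c_i$ $(1\le i\le r)$ and a central generator $h$, subject to
\[\prod_j[x_j,y_j]\prod_ic_i=1,\qquad c_i^{b_i}h^{a_i}=1 .\]
It is the fundamental group of a Seifert manifold with non-zero Euler number. The following is classical (see \cite{Or}).
\begin{Prop}
\label{Seif}
If $g=0$ and $\sum_i(1-1/b_i)<2$, then $\Pi(g,D)$ is finite, and every prime factor of the order of $\Pi(g,D)/\langle h\rangle$ divides some $b_i$. If moreover at most two $b_i$ exceed $1$, then $\Pi(g,D)$ is cyclic.
\end{Prop}

\subsection{Tame covers of curves}
Let $\pi_1^t(C^\circ)$ be the tame fundamental group. The inertia at $P_i$ gives a homomorphism $\gamma_i:\Zt\to\pi_1^t(C^\circ)$, defined up to conjugation.
\begin{Thm}[Grothendieck {\cite[XIII, 2.12]{SGA1}}]
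\label{Gro}
For suitable choices of the $\gamma_i$ and of a generator $\zeta$ of $\Zt$, the group $\pi_1^t(C^\circ)$ is a quotient of the profinite completion of $\langle x_j,y_j,c_i\mid\prod[x_j,y_j]\prod c_i=1\rangle$, with $c_i\mapsto\gamma_i(\zeta)$. The two groups have the same maximal prime-to-$p$ quotient.
\end{Thm}

We also need the hypergeometric sheaves of rank two.
\begin{Thm}[Katz {\cite[Theorem 8.4.2]{Ka}}]
\label{Katz}
Let $\ell\ne p$ be a prime, and let $\chi_1,\chi_2,\rho_1,\rho_2$ be multiplicative characters of a finite field of characteristic $p$, with $\chi_i\ne\rho_j$ for all $i,j$. Then there is a tame lisse $\overline{\Q}_\ell$-sheaf of rank two on $\PP^1\setminus\{0,1,\infty\}$ over $\overline{\F}_p$ with the following local monodromy. Its characters are $\chi_1,\chi_2$ at $0$ and $\rho_1,\rho_2$ at $\infty$. At $1$ it is a pseudo-reflection with determinant $\rho_1\rho_2/\chi_1\chi_2$.
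\end{Thm}

\begin{Prop}
\label{Orb}
Let $m_1,\dots,m_r$ be positive integers prime to $p$, and let $\Delta$ be the quotient of $\pi_1^t(C^\circ)$ by the relations $\gamma_i(\zeta)^{m_i}=1$.

(1) If $\Delta$ is trivial, then $g=0$ and at most two $m_i$ exceed $1$.

(2) If $\Delta$ is finite, then $2-2g-\sum_i(1-1/m_i)>0$.
\end{Prop}
\begin{proof}
(1) A curve of positive genus has non-trivial \'etale covers, so $g=0$. The $m_i$ are pairwise coprime, since otherwise there is a Kummer cover branched at two of the points.

Suppose that $m_1,m_2,m_3>1$. We may take $P_1,P_2,P_3$ to be $0,\infty,1$. Over a sufficiently large finite field, choose characters $\alpha,\beta,\gamma$ of exact orders $m_1,m_2,m_3$ and a character $\delta$ with $\delta^2=\alpha\gamma/\beta$. Put
\[(\chi_1,\chi_2):=(\alpha,1),\qquad(\rho_1,\rho_2):=(\beta\delta,\delta).\]
An equality $\chi_i=\rho_j$ would give $\gamma=\alpha^{\pm1}\beta^{\pm1}$, which is impossible because the orders are coprime. Hence Theorem \ref{Katz} applies. At the three points, the ratios of the two local characters are $\alpha$, $\beta$, $\gamma$. Thus the local monodromy is semisimple and has order $m_1$, $m_2$, $m_3$ in $\mathrm{PGL}_2$. We get a non-trivial continuous homomorphism $\Delta\to\mathrm{PGL}_2(\overline{\Q}_\ell)$, a contradiction.

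(2) Let $\widetilde C\to C$ be the cover with group $\Delta$, and $e_i\mid m_i$ its ramification index over $P_i$. Attach the integer $m_i/e_i$ to each point above $P_i$. The group defined by these data on $\widetilde C$ is trivial. By (1), the expression in (2) formed for $\widetilde C$ is positive. By the Hurwitz formula, it is $|\Delta|$ times the expression for $C$.
\end{proof}

\section{Main results and their proofs}
\subsection{Main results}
The first main result says that the grading extends to admissible covers.
\begin{Thm}
\label{Main1}
Let $A$ be a graded singularity over an arbitrary field $k$ of characteristic $p$, and $S$ an admissible cover of $R$. Then there are an integer $e$ prime to $p$ and a normal subring $B\subset S$, finite over $A$ and graded by $\frac1e\Z$ compatibly with $A$, such that
\[S=B\otimes_AR=\prod_rB_r .\]
Every $R$-automorphism of $S$ preserves each $B_r$. The degree valuation has a unique extension to $\Frac S$, and this extension is tamely ramified.
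\end{Thm}
\begin{Rem}
The weights of the generators of $A$ and the degree of the cover may be divisible by $p$. The last assertion is an analogue of Abhyankar's lemma, in which the normal crossings condition is replaced by homogeneity.
\end{Rem}

The second main result describes the fundamental group. We denote by $\pi_1([U/\Gm])$ the group which classifies the $\Gm$-equivariant finite \'etale covers of $U$. If $U$ is a $\Gm$-torsor over a variety $Y$, this group is $\pi_1(Y)$.
\begin{Thm}
\label{Main2}
Let $\dim A\ge2$, and let $U$ be the complement of a non-empty closed $\Gm$-stable subset of codimension at least $2$.

(1) There is an exact sequence
\[\Zt\longrightarrow\pi_1(\hU)\longrightarrow\pi_1([U/\Gm])\longrightarrow1,\]
and the image of the first map is central.

(2) The group $\pi_1(\hU)$ is topologically finitely generated.
\end{Thm}

For surfaces we can give a presentation. We use the notation of Subsection \ref{Sub:Dem}.
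\begin{Thm}
\label{Main3}
Let $\dim A=2$. Then $\pi(A)$ is the quotient of $\pi_1^t(C^\circ)\times\Zt$ by the closed normal subgroup generated by the elements
\[\big(\gamma_i(\zeta)^{b_i},\ \zeta^{a_i}\big)\qquad(1\le i\le r).\]
In particular, $\pi(A)$ is a quotient of the profinite completion of $\Pi(g,D)$, with the same maximal prime-to-$p$ quotient.
\end{Thm}

The next theorem answers the questions of the Introduction in the graded case.
\begin{Thm}
\label{Main4}
Let $\dim A=2$.

(1) The group $\pi(A)$ is trivial if and only if there is a finite purely inseparable extension $R\subset k[\![x,y]\!]$.

(2) The following are equivalent.
\begin{itemize}
\item[(a)] $\pi(A)$ is finite.
\item[(b)] $\pi(A)$ is finite of order prime to $p$.
\item[(c)] $g=0$ and $\sum_i(1-1/b_i')<2$.
\item[(d)] There is a finite extension $R\subset k[\![x,y]\!]$.
\end{itemize}
\end{Thm}

Finally, we state a consequence for quotient singularities.
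\begin{Cor}
\label{Wild}
Let $d\ge2$, and let $G$ be a finite group of $k$-automorphisms of $S=k[\![x_1,\dots,x_d]\!]$ which acts freely in codimension one. Assume that $S^G$ is the completion of a graded singularity. Then, in suitable coordinates, $G$ acts by weighted homogeneous polynomial maps, and every element of order $p$ fixes a curve pointwise. In particular, if $G$ acts freely outside the closed point, then $p\nmid|G|$.
\end{Cor}

\subsection{Proof of Theorem \ref{Main1}}
Let $\theta$ be the Euler operator, which acts on $A_n$ as multiplication by $n$. Its divided powers $\theta_i=\binom{\theta}{i}$ are the coefficients of the ring homomorphism
\[\varphi=\sum_{i\ge0}\theta_iT^i:R\longrightarrow R[\![T]\!],\qquad\sum_na_n\longmapsto\sum_n(1+T)^na_n .\]
We use two familiar properties of such higher derivations: they extend to \'etale algebras \cite[\S27]{Ma}, and they preserve the radical of a stable ideal (cf.\ Seidenberg \cite{Se}). By an \textit{extension} of $\varphi$ to an $R$-algebra $O$ we mean a ring homomorphism $O\to O[\![T]\!]$ which is compatible with $\varphi$ and is the identity modulo $T$. By infinitesimal lifting, there is exactly one extension to any localization, to any \'etale algebra and to any direct limit of these. In particular, $\varphi$ extends uniquely to $L:=\Frac S$.

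\begin{Lem}
\label{Ext}
We have $\theta_i(S)\subset S$ for all $i$.
\end{Lem}
\begin{proof}
Let $\p$ be a prime of $R$ of height one, and $O$ the strict henselization of $R_\p$. Since $S$ is admissible, $S\otimes_RO$ is a product of rings $O[f^{1/m}]$ with $p\nmid m$, where $f$ is any uniformizer. If some $m$ exceeds $1$, then $\p$ is homogeneous, and we take $f\in A_n$. The formula
\[\varphi(f^{1/m}):=(1+T)^{n/m}f^{1/m}\]
makes sense because $n/m\in\Z_p$, and it extends $\varphi$ from $O$ to $O[f^{1/m}]$. Hence $\varphi$ extends to $S\otimes_RO$.

This extension and the extension to $L$ both induce the unique extension to the \'etale $\Frac O$-algebra $S\otimes_R\Frac O$. Therefore
\[\theta_i(S)\subset L\cap(S\otimes_RO)=S_\p .\]
Since $S$ is normal, it is the intersection of the rings $S_\p$.
\end{proof}

Let $\n$ be the maximal ideal of $S$.
\begin{Lem}
\label{Max}
We have $\theta_i(\n^j)\subset\n^j$ for all $i$ and $j$.
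\end{Lem}
\begin{proof}
The composite of $\varphi$ with $S[\![T]\!]\to(S/\n)[\![T]\!]$ kills $\m$. Its target is a domain and $\n$ is the radical of $\m S$, so it kills $\n$. This is the case $j=1$. The general case follows because $\varphi$ is multiplicative.
\end{proof}

For $s\in\Z_p$ we put
\[S_s:=\{x\in S\mid\varphi(x)=(1+T)^sx\}.\]
Then $S_sS_{s'}\subset S_{s+s'}$ and $A_n\subset S_n$.
\begin{Lem}
\label{Dec}
Each $S/\n^j$ is the direct sum of the images of the $S_s$. There are continuous projections $\pr_s:S\to S_s$ which vanish on $S_{s'}$ for $s'\ne s$.
\end{Lem}
\begin{proof}
We have the identity
\begin{equation}
\label{iter}
\sum_{i,i'}\theta_{i'}\theta_i(x)\,T^iT'^{\,i'}=\sum_i\theta_i(x)(T+T'+TT')^i\qquad(x\in L).
\end{equation}
Indeed, both sides are ring homomorphisms $L\to L[\![T,T']\!]$ which are the identity modulo $(T,T')$. They agree on $R$, and $L$ is separable over $\Frac R$.

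By Lemma \ref{Max}, $\varphi$ acts on the finite-dimensional $k$-vector space $V=S/\n^j$. Let $q$ be a power of $p$ and put $u:=1+T$, so that $k[T]/(T^q)=k[u]/(u^q-1)$. Write
\[\varphi\equiv\sum_{a\in\Z/q\Z}\varepsilon_{a}u^a\pmod{T^q}\]
with endomorphisms $\varepsilon_a$ of $V$. Their sum is the identity, and (\ref{iter}) says that they are orthogonal idempotents. Thus $V$ is graded by $\Z/q\Z$. The grading for $pq$ refines that for $q$, and the decompositions stabilize since $\dim V<\infty$. Hence $V=\bigoplus_{s\in\Z_p}V_s$, where $\varphi=(1+T)^s$ on $V_s$.

The maps $S/\n^{j+1}\to S/\n^j$ respect these decompositions, so they are surjective on each summand. We conclude by passing to the inverse limit.
\end{proof}

We return to the proof of Theorem \ref{Main1}. Put $B:=\bigoplus_{s\in\Z_p}S_s$ and $B_s:=S_s$. For $s\in\Z_p$ which is not a non-negative integer, put $A_s:=0$.

By Lemma \ref{Dec} and Nakayama's lemma, the $R$-module $S$ is generated by finitely many non-zero elements $x_i\in S_{s_i}$. Let $y\in S_s$, and write $y=\sum_i(\sum_na_{i,n})x_i$ with $a_{i,n}\in A_n$. Applying $\pr_s$, we get
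\[y=\sum_ia_{i,s-s_i}\,x_i .\]
Therefore $B=\sum_iAx_i$ is finite over $A$.

Let $0\ne x\in S_s$. Taking a homogeneous component of an equation of integrality, we find
\[x^N+\alpha_1x^{N-1}+\dots+\alpha_N=0,\qquad\alpha_j\in A_{js}.\]
Since $S$ is a domain, some $\alpha_j$ is non-zero. Then $js$ is a non-negative integer, and hence
\[s\in\Z_p\cap\Q_{\ge0}.\]
So the $s_i$ are rational numbers with denominators prime to $p$. Let $e$ be their least common denominator. Then $B$ is graded by $\frac1e\Z$, and its degrees generate this group.

The map $B\otimes_AR=\prod_sB_s\to S$ is surjective by the choice of the $x_i$. It is injective because $\pr_s$ recovers the $s$-th component. The normalization of $B$ is graded and is contained in $S$. Its homogeneous elements are quotients of homogeneous elements of $B$, so each lies in some $S_s$. Hence $B$ is normal. An $R$-automorphism of $S$ commutes with $\varphi$ by the uniqueness of the extension, so it preserves each $B_s$.

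Finally, let $K_B$ be the field of quotients of homogeneous elements of $B$ of equal degree. The lowest degree of an element of $\prod B_s$ defines an extension of $\nu$, with ramification index $e$ and residue field $K_B$. We have
\[[L:\Frac R]=[\Frac B:\Frac A]=e\,[K_B:K],\]
so there is no other extension. The extension $\Frac B/\Frac A$ is separable, because its base change to $\Frac R$ is $L$. Hence $K_B(t)/K(t)$ is separable, and so is $K_B/K$. This completes the proof of Theorem \ref{Main1}.
\qed

\subsection{Proof of Theorem \ref{Main2}}
(1) Let $S$ be a Galois cover of $R$ with group $G$, \'etale over $\hU$. Take $B$ as in Theorem \ref{Main1}, with $e$ minimal. The branch locus of $\Spec B\to\Spec A$ is closed and $\Gm$-stable, so all its components pass through the vertex. It lies in $Z$ after completion, and hence it lies in $Z$. Thus $B$ is \'etale over $U$.

Let $\xi\in\mu_e$ act on $B_r$ as multiplication by $\xi^{er}$. This embeds $\mu_e$ in $G$. The image is central because $G$ preserves the grading. The resulting maps $\Zt\to G$ are compatible as $S$ varies, and they define $\Zt\to\pi_1(\hU)$. The quotient $G$ factors through the cokernel of this map exactly when $e=1$, and then $B$ defines a $\Gm$-equivariant Galois cover of $U$.

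Conversely, let $V\to U$ be a connected $\Gm$-equivariant Galois cover. The normalization of $A$ in $V$ is a $\Z$-graded normal domain, finite over $A$. Its completion is again a normal domain, and it gives a Galois cover of $\hU$ with the same group. Its grading is the one constructed in Theorem \ref{Main1}, by the uniqueness of the extension of $\varphi$. These two constructions are mutually inverse, which proves (1).\\

\noindent
(2) Let $f_it^{d_i}$ $(f_i\in K)$ be homogeneous generators of $A$ of positive degrees $d_i$. Let $K'$ be obtained from $K$ by adjoining roots $f_i^{1/d_i}$, and let $A'$ be the normalization of $A$ in $K'(t)$. This is a graded singularity, finite over $A$. Its elements $f_i^{1/d_i}t$ have degree one and no common zero outside the vertex. Hence $\Spec A'\setminus\{0\}$ is a $\Gm$-torsor over the normal projective variety $Y:=\Proj A'$.

The inverse image $U'$ of $U$ lies over an open set $Y^\circ\subset Y$ whose complement has codimension at least $2$. A geometric generic complete intersection curve in $Y$ is smooth, projective and contained in $Y^\circ$. By Bertini's irreducibility theorem \cite[I, 6.3]{Jo}, every connected \'etale cover of $Y^\circ$ stays connected over this curve. So $\pi_1(Y^\circ)$ is finitely generated, by Theorem \ref{Gro}. By (1) for $A'$, the group $\pi_1(\hU')$ is finitely generated. Its image has finite index in $\pi_1(\hU)$, and (2) follows.
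\qed

\subsection{Proof of Theorem \ref{Main3}}
Let $S$ be a Galois cover of $R$ which is \'etale outside the closed point, and take $B$ and $e$ as above. Then $\Frac B=K_B(u)$, where $u$ has degree $1/e$ and $u^e=ft$ with $f\in K_B$. We consider the Galois extension
\[M:=(\Frac B)(t^{1/e})=K_1(t^{1/e}),\qquad K_1:=K_B(f^{1/e}),\]
of $K(t)$. The field $K_1$ is the algebraic closure of $K$ in $M$. Hence it is Galois over $K$, and
\[\Gal(M/K(t))=\Gal(K_1/K)\times\mu_e .\]
The field $M$ is unramified over $C^\circ\times\Gm$ and tamely ramified at each $v_i$, because this holds for $\Frac B$ and for $K(t^{1/e})$. In particular, $K_1$ is unramified over $C^\circ$.

We show that $K_1$ is tamely ramified at $P_i$. Let $w$ be an extension of $b_i\ord_{P_i}$ to $K_1$. By (\ref{val}), the formula
\[w\Big(\sum_nf_nt^{n/e}\Big):=\min_n\big(w(f_n)+a_in/e\big)\]
defines an extension of $v_i$ to $M$. Let $\sigma$ belong to the wild inertia group of $w$ in $\Gal(K_1/K)$. Then $w(\sigma x-x)>w(x)$ for all $x\in K_1^\times$. By the formula, the same holds for $(\sigma,1)$ and all $x\in M^\times$. Thus $(\sigma,1)$ lies in the wild inertia group of $M$ at $w$, which is trivial. So $\sigma=1$.

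We have shown that $\Frac B$ corresponds to a finite quotient of $\pi_1^t(C^\circ)\times\Zt$. Conversely, the field given by such a quotient is the fixed field of a subgroup of some $\Gal(K_1/K)\times\mu_e$, and this group preserves the grading. Hence the normalization of $A$ in that field is graded, and its completion is a Galois cover of $R$ with the same group. By purity, it is \'etale outside the closed point if and only if it is unramified at $v_1,\dots,v_r$.

It remains to compute the inertia at $v_i$. Let $z$ be a local parameter at $P_i$. Locally at $P_i$, each of our fields is contained in one obtained by adjoining $z^{1/m}$ and $t^{1/m}$ with $p\nmid m$. There $v_i$ extends to a monomial valuation, whose residue field is generated over $k$ by $z^{a_i/m}t^{-b_i/m}$. Since $\gcd(a_i,b_i)=1$, the inertia group is
\[\{(\xi_1,\xi_2)\in\mu_m^2\mid\xi_1^{a_i}=\xi_2^{b_i}\}=\{(\xi^{b_i},\xi^{a_i})\mid\xi\in\mu_m\}.\]
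This gives the stated relations. The last assertion follows from Theorem \ref{Gro}.
\qed

\subsection{Proof of Theorem \ref{Main4}}
The elements $\gamma_i(\zeta)$ have order prime to $p$ in every finite quotient. So, by Theorem \ref{Main3}, the quotient of $\pi(A)$ by the image of $\Zt$ is the group $\Delta$ of Proposition \ref{Orb} with $m_i=b_i'$. We write $b_i=q_ib_i'$ and let $q$ be the largest of the $p$-powers $q_i$.\\

\noindent
(1) If $R\subset k[\![x,y]\!]$ is finite and purely inseparable, then $\pi(A)$ is trivial by the standard facts recalled above.

Conversely, let $\pi(A)$ be trivial. By Proposition \ref{Orb} (1), $C=\PP^1$ and at most two $b_i'$ exceed $1$. Let $F:C_1\to C$ be the cover with function field $K^{1/q}$, and put
\[A':=\bigoplus_nH^0(C_1,\lfloor nF^*D\rfloor)\,t^n .\]
This is the normalization of $A$ in $K^{1/q}(t)$. It is finite and purely inseparable over $A$, so $\pi(A')$ is trivial.

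The coefficients $qa_i/b_i$ of $F^*D$ have denominators $b_i'$. Since $C_1\cong\PP^1$, we can change $F^*D$ by a principal divisor so that it is supported at two points. Then $A'$ is a normal affine toric surface with a fixed point. Thus $A'=k[x,y]^{\mu_n}$, where the group scheme $\mu_n$ acts with weights $(1,c)$ and $\gcd(c,n)=1$. Write $n=p^sn'$. The ring $k[x,y]^{\mu_{p^s}}$ is a graded cover of $A'$ of degree $n'$, \'etale outside the vertex. Hence $n'=1$. Therefore $A\subset A'\subset k[x,y]$ is purely inseparable, and we complete at the vertex.\\

\noindent
(2) Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{Orb} (2).

Assume (c). Let $c_i$ and $h$ denote the images of $\gamma_i(\zeta)$ and $\zeta$ in $\pi(A)$, and let $h_1$ be the image of $\zeta^{1/q}$. The closed subgroup generated by $c_i$ and $h_1$ is abelian of pro-order prime to $p$. So the relation $c_i^{b_i}h^{a_i}=1$ gives
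\[c_i^{b_i'}h_1^{a_iq/q_i}=1 .\]
Hence $\pi(A)$ is a quotient of $\Pi(0,qD)$, which is finite by Proposition \ref{Seif}. By the same proposition, $\pi(A)/\langle h_1\rangle$ has order prime to $p$. The order of $h_1$ is also prime to $p$. This proves (b).

Assume (a). By Theorem \ref{Main1}, the universal cover of $\hU$ comes from a graded normal domain $B$. After rescaling the degrees, $B$ is a graded singularity with $\pi(B)=1$. Applying (1) to $B$, we get (d).

Finally, (d) implies (a), because the image of the trivial group has finite index in $\pi(A)$. This completes the proof of Theorem \ref{Main4}.
\qed

\subsection{Proof of Corollary \ref{Wild}}
By Theorem \ref{Main1}, $S$ is the completion of a graded domain $B$ with $B_0=k$, and $G$ preserves the grading. Since $S$ is regular, $B$ is generated by $d$ homogeneous elements. So it is a weighted polynomial ring.

Let $w$ be the largest weight, and $I$ the ideal generated by all $B_r$ with $0<r<w$. It is stable under $G$. The ring $B/I$ is the polynomial ring in the variables of weight $w$, and $G$ acts linearly on these variables. An element of order $p$ is unipotent, so it fixes a line in $\Spec B/I$ pointwise.
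\qed

\section{On actions of algebraic groups}
\label{Sec:Group}
Once the grading has been lifted, other connected groups of symmetries lift as well.
\begin{Thm}
\label{Group}
Let $U$ be as in Theorem \ref{Main2}. Let $H$ be a simply connected semisimple group which acts on $A$ by graded automorphisms, and let $B$ be the graded ring attached to a Galois cover of $\hU$. Then the action of $H$ extends to $B$. If $U$ is a single orbit $H/H_x$, then
\[\pi_1(\hU)\cong\pi_0(H_x).\]
\end{Thm}
\begin{proof}
Let $S$ be the completion of $B$, and $G$ the Galois group. Let $\Lambda$ be the completed local ring of $H$ at $1$, and $\Lambda_j$ its quotient by the $j$-th power of the maximal ideal. The action gives ring homomorphisms $R\to R\otimes\Lambda_j$ which reduce to the identity. As in the unramified case of Lemma \ref{Ext}, they extend uniquely to $S\to S\otimes\Lambda_j$. By uniqueness the extensions commute with $\varphi$, so they map $B_r$ into $B_r\otimes\Lambda_j$. In the limit we obtain a graded automorphism of $B\otimes\Lambda$.

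Let $\widetilde H$ be the affine group scheme of pairs consisting of an element of $H$ and a graded automorphism of $B$ which extends it. The image of $\widetilde H\to H$ is a closed subgroup scheme through which $\Spec\Lambda\to H$ factors, so it is $H$. The kernel has $G$ as its group of points. Its Lie algebra is zero, because $B$ is a domain which is generically separable over $A$. Hence the identity component of $\widetilde H$ maps to $H$ by an \'etale isogeny. This is an isomorphism, since $H$ is simply connected. So $H$ acts on $B$.

Now let $U=H/H_x$, and let $V\to U$ be the cover defined by $B$. All orbits of $H$ in $V$ are open, so $V$ is a single orbit. Hence $V$ is a quotient of $H/H_x^0$.

Conversely, $H/H_x^0\to U$ is a connected Galois cover with group $\pi_0(H_x)$. The group $\Gm$ acts on $U$ through $N/H_x$, where $N$ is the normalizer of $H_x$. The homomorphism $N/H_x^0\to N/H_x$ is finite \'etale. So the action of $\Gm$ lifts to $H/H_x^0$ after an \'etale isogeny of $\Gm$. The normalization of $A$ in $H/H_x^0$ is therefore graded, and the cover stays connected over $\hU$.
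\end{proof}

\begin{Rem}
In very good characteristic, the nilpotent orbits in the Lie algebra of $H$ are cones of even dimension, and there are finitely many of them. So Theorem \ref{Group} applies to the normalization of every orbit closure. For example, for $\mathrm{SL}_n$ with $p\nmid n$ and a non-zero orbit of Jordan type $(\lambda_1,\lambda_2,\dots)$, the group $\pi_1(\hU)$ is cyclic of order $\gcd(\lambda_i)$.
\end{Rem}

\section{Examples}
\label{Sec:Ex}
\subsection{By cones over projective varieties}
Let $Y$ be a smooth projective variety of positive dimension, $D$ an ample divisor and $A=\bigoplus_nH^0(Y,nD)\,t^n$. Theorem \ref{Main2} gives the exact sequence
\[\Zt\longrightarrow\pi(A)\longrightarrow\pi_1(Y)\longrightarrow1 .\]

Suppose that $Y$ is a Fano variety. Then $\pi_1(Y)$ is finite of order prime to $p$ (see \cite{CL}). For a Galois cover $B$, the field $K_B$ is the function field of one of the finitely many connected \'etale covers $Y_1\to Y$. We have $\Frac B=K_B(u)$ with $u^e=ft$. Since $B$ is unramified in codimension one, the divisor $D|_{Y_1}+\mathrm{div}(f)$ is divisible by $e$. Intersecting with a fixed curve in $Y_1$ bounds $e$.

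Therefore the local fundamental group of a cone over a smooth Fano variety is finite of order prime to $p$. This holds in every dimension and characteristic, whether or not the cone is $F$-regular.

\subsection{By Brieskorn singularities}
Let $a,b,c\ge2$ be pairwise coprime, and $A=k[x,y,z]/(x^a+y^b+z^c)$. Then $C=\PP^1$, the denominators of $D$ which exceed $1$ are $a,b,c$, and $\deg D=1/abc$. The abelianization of $\Pi(0,D)$ has order $\deg D\cdot\prod b_i$, which is $1$ here.

If one of $a,b,c$ is a power of $p$, then $\pi(A)$ is a quotient of the cyclic group $\Pi(0,qD)$, and hence it is trivial. If $\{a',b',c'\}=\{2,3,5\}$, then $A$ is purely inseparable over the $E_8$ singularity, and $\pi(A)$ is the binary icosahedral group. In all other cases $\pi(A)$ is infinite, and $R$ has no finite extension which is regular.

\subsection{By hyperplane arrangements}
Let $W$ be the complement of finitely many hyperplanes in $\PP^n$. Let $V\to W$ be a finite \'etale cover which is tamely ramified at the generic point of each hyperplane.

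The completed local ring at the generic point of an intersection of some of the hyperplanes has the form $\kappa[\![x_1,\dots,x_c]\!]$, with the hyperplanes given by linear forms. Over this ring, the normalization in $V$ is a product of admissible covers. By Theorem \ref{Main1} over the field $\kappa$, the cover is tamely ramified along the exceptional divisor of the blow-up of this intersection.

Blowing up all the intersections in order of increasing dimension, we get a compactification of $W$ with normal crossings boundary, along which $V$ is tame. By Kerz and Schmidt \cite[Theorem 1.1]{Ke-Sc}, $V$ is then tamely ramified on every smooth curve mapping to $W$. Thus, for an arrangement, tameness can be tested on the hyperplanes alone.

\section{Table}
\label{Sec:Table}
Table \ref{Tab} gives the order of $\pi(A)$, computed from Theorems \ref{Main3} and \ref{Main4}. When $g=0$ and at most two $b_i'$ exceed $1$, the group is cyclic of order $(\deg D\cdot\prod b_i)'$. The first three rows are the graded rational double points, for which $D=2P_0-\sum_{i=1}^3\frac{b_i-1}{b_i}P_i$. They agree with Artin's tables \cite{Ar}. The second equation in the Introduction shows that the grading cannot be omitted from Theorem \ref{Main4} (2)(b) or from Corollary \ref{Wild}.

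\begin{table}[h]
\centering
\caption{Orders of local fundamental groups}
\label{Tab}
\medskip
\begin{tabular}{c|c|c|ccccc}
$A$ & $b_i$ & $\deg D$ & $p=2$ & $3$ & $5$ & $7$ & $\ge11$\\ \hline
$E_6^0$ & $2,3,3$ & $1/6$ & $3$ & $1$ & $24$ & $24$ & $24$\\
$E_7^0$ & $2,3,4$ & $1/12$ & $1$ & $2$ & $48$ & $48$ & $48$\\
$E_8^0$ & $2,3,5$ & $1/30$ & $1$ & $1$ & $1$ & $120$ & $120$\\
$x^2+y^3+z^7$ & $2,3,7$ & $1/42$ & $1$ & $1$ & $\infty$ & $1$ & $\infty$\\
$x^3+y^4+z^5$ & $3,4,5$ & $1/60$ & $1$ & $1$ & $1$ & $\infty$ & $\infty$\\
$x^2+y^3+z^{35}$ & $2,3,35$ & $1/210$ & $1$ & $1$ & $\infty$ & $120$ & $\infty$
\end{tabular}
\end{table}

\end{document}
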